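\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\tB}{\widetilde B}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Identities for the 3d index]{On $q$-series identities for the 3d index of periodic mutation loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the 3d index of a mutation loop of finite order equals $1$ whenever it converges. We deduce that the superconformal index attached to the matrix $C_X\otimes C_Y^{-1}$ equals $1$ for every pair $X,Y$ of Dynkin diagrams of type $A$, $D$, $E$, or $T$. Identities of this kind have been conjectured in the study of three-dimensional topological and rank-zero field theories. We also obtain the corresponding identities for powers of the BPS monodromy of Argyres--Douglas theories with coprime Coxeter numbers.
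\end{abstract}

\maketitle

\section{Introduction}

A positive definite symmetric matrix $A\in M_r(\Q)$ determines the Nahm sum
\begin{equation}\label{Nahm}
\sum_{m\in\Z_{\ge0}^r}\frac{q^{\frac12m^TAm}}{(q)_{m_1}\cdots(q)_{m_r}},
\qquad (a)_n:=\prod_{i=0}^{n-1}(1-aq^i).
\end{equation}
Such series occur in partition theory, conformal field theory, and algebraic $K$-theory \cite{Nahm,Zagier}. The best known family of matrices in this subject is
\begin{equation}\label{pair}
A=C_X\otimes C_Y^{-1},
\end{equation}
where $C_X$ and $C_Y$ are Cartan matrices of type $A$, $D$, $E$, or $T$ (tadpole). The pair $(A_1,T_1)$ gives the first Rogers--Ramanujan series, and $(A_1,T_r)$ gives an Andrews--Gordon series.

In physics, \eqref{Nahm} is the half-index of an abelian Chern--Simons-matter theory with level matrix $A$ (see \cite{GKPS}). The same theory has a superconformal index, or 3d index. It is built from the tetrahedral index $I_\Delta$ of Dimofte, Gaiotto, and Gukov \cite{DGG}, which we write as
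\begin{equation}\label{Wdef}
W(a,b):=I_\Delta(-a,b)=\sum_{n\ge\max(0,-b)}
\frac{(-1)^nq^{\frac{n(n+1)}2+a\left(n+\frac b2\right)}}{(q)_n(q)_{n+b}}
\qquad(a,b\in\Z).
\end{equation}
With trivial fugacities and no mixing of the $R$-symmetry, the index is the bilateral multisum
\begin{equation}\label{index}
\I_A(q):=\sum_{\substack{m\in\Z^r\\ Am\in\Z^r}}\ \prod_{i=1}^rW\bigl(m_i,(Am)_i\bigr).
\end{equation}

In general this series is not constant. For example, $\I_{(3)}(q)=1-q+q^{\frac32}-2q^2+\cdots$. For the Rogers--Ramanujan matrix $A=(2)$, which gives the theory of Gang and Yamazaki \cite{GY}, one finds instead
\begin{equation}\label{GYid}
\sum_{m\in\Z}W(m,2m)=1.
\end{equation}
The physical explanation is that the theory flows to a superconformal theory of rank zero, whose topological twists have no local operators except the identity \cite{GKLSY}.

The collapse $\I_A=1$ has since been predicted for many other matrices. Gang, Kim, and Stubbs \cite{GKS} proposed it for $(A_1,T_r)$. Gang, Kim, Park, and Stubbs \cite{GKPS} searched for further examples in connection with Nahm's conjecture, and Yoshida \cite{Yoshida} proposed it for $(E_8,T_1)$; see also \cite{OS}. A second source of predictions is the construction by Gaiotto and Kim \cite{GK} of three-dimensional theories from the BPS monodromy of Argyres--Douglas theories, developed further in \cite{CKK,GJKK}. To our knowledge, the evidence so far consists of expansions to finite order and of duality arguments in special cases.

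In this paper we establish:
\begin{itemize}
\item[(I)] A general identity: the index of a mutation loop of finite order equals $1$ whenever it converges.
\item[(II)] The identity $\I_A(q)=1$ for every matrix \eqref{pair}.
\item[(III)] The analogous identities for the $M$-th power of the BPS monodromy of the Argyres--Douglas theory of type $(X,Y)$, where the Coxeter numbers satisfy $\gcd(h_X,h_Y)=\gcd(M,h_X+h_Y)=1$.
\end{itemize}
The paper is arranged as follows.

In Section 2, we recall what we need about the tetrahedral index and about cluster algebras. In Section 3, we attach to each mutation an infinite orthogonal matrix with entries $W(a,b)$. We show that a loop of finite order gives a matrix of finite order (Proposition \ref{finite-order}). The argument is a $q$-adic adaptation of the method of Fock and Goncharov \cite{FG} for the noncompact quantum dilogarithm; see also \cite{KN}.

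In Section 4, we prove (I) as Theorem \ref{main}. The index is the trace of the matrix just mentioned. We conjugate this matrix to its value at $q=0$, which is a permutation matrix.

In Section 5, we combine Theorem \ref{main} with Keller's periodicity theorem \cite{Keller} to obtain (II); see Theorem \ref{dynkin}. A pair of tadpoles requires one additional cluster variable. In Section 6, we prove (III) as Theorem \ref{monodromy}. Section 7 lists some questions that remain open.

\section{The tetrahedral index, mutation loops, and quantum seeds}

We fix $D\in\N$ and work in the field $\mathbb F=\Q((q^{\frac1{2D}}))$, with $q$-adic valuation $\ord$. A series converges if its terms tend to zero, and it may then be rearranged freely. We call an $\mathbb F$-valued function on a countable set \emph{null} if it tends to zero.

The following relations can be found in \cite{DGG,Garoufalidis}:
\begin{gather}
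W(a,b)=W(b,a)=(-q^{\frac12})^{-b}\,W(a-b,-b),\label{symmetry}\\
W(a,b)=q^{\frac a2}W(a,b+\epsilon)+q^{\frac b2}W(a-\epsilon,b)\qquad(\epsilon=\pm1).\label{recurrence}
\end{gather}
The next lemma is also known. We include its short proof.

\begin{lemma}\label{W-lemma}
Let $c=\min(a,b)$. Then $W(a,b)\in q^{\frac{|c|}2}\Z[[q^{\frac12}]]$, and $W(a,b)$ has constant term $1$ if $c=0$. Furthermore, for $j\in\Z$,
\begin{equation}\label{orthogonal}
\sum_{s\in\Z}W(a+s,b+s)\,W(a+s+j,b+s+j)=\delta_{j,0}.
\end{equation}
\end{lemma}
\begin{proof}
If $c\ge0$, then $W(a,b)=q^{\frac{ab}2}(1+O(q))$ by \eqref{Wdef}. If $c<0$, then $W(a,b)=(-q^{\frac12})^{|c|}W(|a-b|,|c|)$ by \eqref{symmetry}. This proves the first two claims.

For \eqref{orthogonal} we may assume that $d=a-b\ge0$. By \eqref{symmetry} and Euler's expansions of $(z)_\infty^{\pm1}$,
\[
\sum_{s\in\Z}W(s+d,s)z^{-s}=\sum_{s\in\Z}W(d,s)(-q^{\frac12}z)^s
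=\frac{(-q^{\frac{d+1}2}z^{-1})_\infty}{(-q^{\frac{d+1}2}z)_\infty}
\]
in $\Z[z^{\pm1}][[q^{\frac12}]]$. Replacing $z$ by $z^{-1}$ inverts the right-hand side, which gives \eqref{orthogonal}.
\end{proof}

Let $\tB$ be an $N\times n$ integer matrix whose top $n\times n$ block is skew-symmetric. Given $k\le n$, write its $k$-th column as $p-p'$, where $p,p'\in\Z_{\ge0}^N$ have disjoint supports. Mutation at $k$ \cite{FZ} replaces the variable $x_k$ of a cluster $(x_1,\dotsc,x_N)$ by $(x^p+x^{p'})/x_k$. Its tropical version is the map $\tau_k:\R^N\to\R^N$ that replaces $u_k$ by
\[
\max(p\cdot u,\ p'\cdot u)-u_k
\]
and fixes the other coordinates. This map is a Lipschitz involution.

Let $E_p$ be the matrix with $E_pe_k=p-e_k$ and $E_pe_i=e_i$ for $i\ne k$, and define $E_{p'}$ likewise. For either choice of $E\in\{E_p,E_{p'}\}$ we have $E^2=1$, and the mutated matrix has the form
\begin{equation}\label{EBF}
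\tB'=E\tB F,\qquad F\in GL_n(\Z)
\end{equation}
(see \cite[Section 3]{BZ}).

Now let $B$ be a skew-symmetric $n\times n$ integer matrix. A \emph{mutation loop} $\gamma$ is a sequence of mutations, followed by a relabeling of the indices, that returns $B$ to itself. We call $\gamma$ \emph{periodic}, with period $h\ge1$, if $\gamma^h$ also returns the labeled cluster $(x_1,\dotsc,x_n)$ to itself.

We need the quantum cluster algebra $\mathcal A$ of Berenstein and Zelevinsky \cite{BZ} with initial data
\[
\tB=\begin{pmatrix}B\\ 1\end{pmatrix},\qquad
\Lambda=\begin{pmatrix}0&-1\\ 1&-B\end{pmatrix}.
\]
Each of its seeds has a matrix $\tB$ and a skew-symmetric integer matrix $\Lambda$ with $\tB^T\Lambda=(1\ \,0)$. It also has a quantum torus $\mathcal T$ with basis $X^a$, $a\in\Z^{2n}$, and product
\[
X^aX^b=q^{\frac12a^T\Lambda b}X^{a+b}.
\]
The variables of the seed are $X_i=X^{e_i}$, and $\mathcal A$ is generated by the variables of all seeds. We use three facts.

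\begin{itemize}
\item[(Q1)] Mutation at $k$ is an involution. It gives $\Lambda'=E^T\Lambda E$ for either choice of $E$, together with $X_i'=X_i$ for $i\neq k$ and $X_k'=X^{p-e_k}+X^{p'-e_k}$ \cite[Sections 3 and 4]{BZ}.
\item[(Q2)] The algebra $\mathcal A$ lies in the quantum torus of every seed \cite[Corollary 5.2]{BZ}.
\item[(Q3)] If $\gamma$ has period $h$, then $\gamma^h$ returns the labeled initial quantum seed to itself.
\end{itemize}
Fact (Q3) combines two theorems. The periods of a cluster do not depend on the choice of coefficients \cite{CKLP,Nakanishi}, and a quantum seed is determined by its specialization at $q=1$ \cite[Theorem 6.1]{BZ}.

\section{Mutation operators}

For $\tB$ as above, put
\[
\Omega=\Omega(\tB):=\{u\in D^{-1}\Z^N:\ \tB^Tu\in\Z^n\}.
\]
Fix $k$, and let $\Omega'=\Omega(\tB')$. For each $u$ we have $\tau_ku=E^Tu$ for one of the two choices of $E$. Hence \eqref{EBF} shows that $\tau_k$ is a bijection from $\Omega$ to $\Omega'$.

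For $u\in\Omega$ and $v\in\Omega'$ we define
\begin{equation}\label{kernel}
K(v,u):=W(u_k+v_k-p\cdot u,\ u_k+v_k-p'\cdot u)
\end{equation}
if $u_i=v_i$ for all $i\ne k$ and both arguments are integers. Otherwise we put $K(v,u):=0$. Since $(p-p')\cdot u\in\Z$, the condition is equivalent to $v\in\tau_ku+\Z e_k$. We call the sets $u+\Z e_k$ \emph{lines}. The matrix $K$ acts on functions by $(K\psi)(v)=\sum_uK(v,u)\psi(u)$, and this sum runs over a single line.

\begin{lemma}\label{K-lemma}
The following hold.
\begin{enumerate}
\item We have $\ord K(v,u)\ge\frac12|v-\tau_ku|$. Modulo $q^{\frac12}$, the matrix $K$ is the permutation matrix of $\tau_k$.
\item The matrix of the reverse mutation is $K^T$, and $K^TK=1$, $KK^T=1$.
\item The matrix $K$ sends null functions to null functions. It also preserves the property of being null on every line.
\item If $\ord\phi(u)+\frac12|u_k|\to\infty$ along every line, then $K\phi$ and $K^T(K\phi)$ converge, and $K^T(K\phi)=\phi$.
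\end{enumerate}
\end{lemma}
\begin{proof}
If $v=\tau_ku+ce_k$, then the smaller argument in \eqref{kernel} is $c$. So (1) follows from Lemma \ref{W-lemma}, and (3) follows from (1). The reverse mutation interchanges $p$ and $p'$, so (2) follows from \eqref{symmetry} and \eqref{orthogonal}.

For (4), the series $K\phi$ converges by (1). Fix $w\in\Omega$. By (1), there is a constant $C$ such that
\[
\ord\bigl(K(v,w)K(v,u)\phi(u)\bigr)\ge\tfrac12|v_k|+\tfrac12|u_k+v_k|+\ord\phi(u)-C.
\]
The right-hand side is at least $\frac12|u_k|+\ord\phi(u)-C$, so it tends to infinity with $|u_k|$, uniformly in $v$. For fixed $u$ it tends to infinity with $|v_k|$. The double series over $u$ and $v$ therefore converges. Summing over $v$ first gives $\phi(w)$.
\end{proof}

For the rest of this section, $\tB$ belongs to a seed of $\mathcal A$. For $\epsilon=\pm1$, we let the quantum torus act on arbitrary functions $\psi:\Omega\to\mathbb F$ by
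\begin{equation}\label{action}
\bigl(\pi_\epsilon(X^a)\psi\bigr)(u):=q^{-\frac12a\cdot u}\,\psi(u+\epsilon\Lambda a).
\end{equation}
Then $\pi_\epsilon(X^a)\pi_\epsilon(X^b)=q^{\frac\epsilon2a^T\Lambda b}\pi_\epsilon(X^{a+b})$. Thus $\pi_+$ is a representation of $\mathcal T$, and $\pi_-$ is a representation of the opposite algebra. Pairs of representations of this kind are familiar from \cite{DGG,GT}.

We fix $\epsilon$, write $\pi=\pi_\epsilon$, and let $\pi'$ be the corresponding action for the seed mutated at $k$. By (Q2), both are defined on $\mathcal A$.

\begin{lemma}\label{generators}
Suppose $\psi$ is null on every line, and $f$ is one of $X_k$, $X_k'$, or $X_i^{\pm1}$ with $i\ne k$. Then $K\pi(f)\psi=\pi'(f)K\psi$.
\end{lemma}
\begin{proof}
Let $a\in\Z^{2n}$ and $\lambda=\epsilon\Lambda a$. By (Q1) we have $\epsilon\Lambda'Ea=E^T\lambda$. Hence
\begin{align}
\bigl(K\pi(X^a)\psi\bigr)(v)&=\sum_uq^{-\frac12a\cdot u}K(v,u)\,\psi(u+\lambda),\label{left}\\
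\bigl(\pi'(X'^{\,Ea})K\psi\bigr)(v)&=\sum_uq^{-\frac12Ea\cdot v}K(v+E^T\lambda,u+\lambda)\,\psi(u+\lambda).\label{right}
\end{align}
Let $(\alpha,\beta)$ be the arguments of $W$ in $K(v,u)$. The vectors $\lambda$ and $E^T\lambda$ agree outside the $k$-th coordinate, and $(p-p')\cdot\lambda=\epsilon a_k$ because $\tB^T\Lambda=(1\ \,0)$. It follows that the arguments of $W$ in \eqref{right} are
\[
(\alpha,\beta+\epsilon a_k)\quad\text{if }E=E_p,\qquad
(\alpha-\epsilon a_k,\beta)\quad\text{if }E=E_{p'}.
\]

If $a=\pm e_i$ with $i\ne k$, then \eqref{left} and \eqref{right} agree term by term.

Now let $a=e_k$. Since $X_k=X'^{\,p-e_k}+X'^{\,p'-e_k}$, the value of $\pi'(X_k)K\psi$ at $v$ is the sum of \eqref{right} over the two choices of $E$. This sum is
\[
\sum_uq^{-\frac{u_k}2}\left(q^{\frac\alpha2}W(\alpha,\beta+\epsilon)+q^{\frac\beta2}W(\alpha-\epsilon,\beta)\right)\psi(u+\lambda),
\]
which equals \eqref{left} by \eqref{recurrence}.

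Finally, we apply the case just proved to the reverse mutation and the function $K\psi$. This gives
\[
K^T\pi'(X_k')K\psi=\pi(X_k')K^TK\psi=\pi(X_k')\psi.
\]
By \eqref{action}, the function $\pi'(X_k')K\psi$ satisfies the growth condition of Lemma \ref{K-lemma}(4). Applying $K$ to both sides therefore gives the claim for $X_k'$.
\end{proof}

Let $\mathcal S$ be the space of functions $\psi$ on $\Omega$ such that $\pi(f)\psi$ is null for every $f\in\mathcal A$. It contains all finitely supported functions. Let $\mathcal S'$ be the corresponding space for the mutated seed.

\begin{lemma}\label{intertwine}
For $\psi\in\mathcal S$ and $f\in\mathcal A$ we have $K\pi(f)\psi=\pi'(f)K\psi$. In particular, $K\mathcal S\subset\mathcal S'$.
\end{lemma}
\begin{proof}
Let $\mathcal T_0$ be the quantum torus generated by the $X_i^{\pm1}$ with $i\ne k$, and let $\mathcal F_0$ be its skew field of fractions. Both $\mathcal T$ and $\mathcal T'$ are graded subrings of $\bigoplus_{s\in\Z}\mathcal F_0X_k^s$, and $X_k'$ has degree $-1$. By (Q2), each homogeneous component of $f$ lies in both tori. So for $s\ge0$ the component of degree $s$ lies in $\mathcal T_0X_k^s$, and the component of degree $-s$ lies in $\mathcal T_0(X_k')^s$.

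A monomial of $\mathcal T_0$ commutes with $X_k$ and with $X_k'$ up to a power of $q$. It therefore suffices to treat the operators $\pi(g)\pi(x)^s$, where $g$ is such a monomial and $x\in\{X_k,X_k'\}$.

The functions $\pi(x)^j\psi$ are all null because $\psi\in\mathcal S$. For $i\ne k$, the operators $\pi(X_i^{\pm1})$ preserve the property of being null on every line. Hence Lemma \ref{generators} lets us move $K$ past one factor at a time. The last claim follows from Lemma \ref{K-lemma}(3).
\end{proof}

Let $\gamma$ be a mutation loop for $B$. We write $U_\gamma$ for the product of the matrices \eqref{kernel} along $\gamma$, taken with $N=n$ and followed by the relabeling of coordinates. Its rows and columns are indexed by $\Omega(B)$. Modulo any power of $q$, each factor has finitely many nonzero entries in each row and column, so the product is well defined.

\begin{proposition}\label{finite-order}
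If $\gamma$ has period $h$, then $U_\gamma^h=1$.
\end{proposition}
\begin{proof}
Let $R$ be the analogous product along $\gamma^h$ for the seeds of $\mathcal A$, so that $N=2n$. By (Q3), the last seed equals the first. We apply Lemma \ref{intertwine} at each mutation, starting from a function supported at one point. This shows that $R$ commutes with the matrices $\pi_\epsilon(X_i)$, for all $i\le 2n$ and both signs $\epsilon$.

By \eqref{action}, the product $\pi_+(X_i)\pi_-(X_i)$ is multiplication by $q^{-u_i}$. These functions separate the points of $\Omega$, so $R$ is diagonal. Since $R^TR=1$, its diagonal entries are $\pm1$. Modulo $q^{\frac12}$ it is a permutation matrix, and thus $R=1$.

None of the factors of $R$ changes the coordinates $u_{n+1},\dotsc,u_{2n}$. Setting these coordinates equal to zero turns $R$ into $U_\gamma^h$.
\end{proof}

\section{The index of a periodic loop}

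Let $\gamma$ consist of $\ell$ mutations, with matrices $K_1,\dotsc,K_\ell$, and a relabeling $\sigma$. We define its index by
\begin{equation}\label{loop-index}
\I_{\gamma,D}(q):=\sum_{\substack{u^0,\dotsc,u^\ell\\ \sigma u^\ell=u^0\in\Omega(B)}}\ \prod_{t=1}^{\ell}K_t(u^t,u^{t-1}).
\end{equation}
Each summand has one tetrahedral index for each mutation, as in the three-dimensional theories that Terashima and Yamazaki \cite{TY} attach to mutation sequences. When \eqref{loop-index} converges, it equals $\Tr U_\gamma$.

Let $\tau_\gamma:\R^n\to\R^n$ be the composition of the tropical mutations and $\sigma$. This map is bi-Lipschitz, piecewise linear over $\Q$, and positively homogeneous.

\begin{theorem}\label{main}
Let $\gamma$ be a periodic mutation loop and let $D\in\N$. The series \eqref{loop-index} converges if and only if $0$ is the only fixed point of $\tau_\gamma$. In that case
\[
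\I_{\gamma,D}(q)=1.
\]
\end{theorem}
\begin{proof}
Write $\tau=\tau_\gamma$, $U=U_\gamma$, and $\Omega=\Omega(B)$. If $\tau$ has a nonzero fixed point, then it has a nonzero rational one, and hence infinitely many in $\Z^n$. Each of these gives a summand of \eqref{loop-index} with constant term $1$, so the series diverges.

Now suppose that $0$ is the only fixed point. By compactness and homogeneity, there is $\delta>0$ such that
\begin{equation}\label{displace}
|u-\tau u|\ge\delta|u|\qquad(u\in\R^n).
\end{equation}
A nonzero summand of \eqref{loop-index} is determined by $u^0$ and the integers $c_t$ by which $u^t$ differs from the tropical mutation of $u^{t-1}$. Its order is at least $\frac12\sum|c_t|$, by Lemma \ref{K-lemma}(1). Since tropical mutations are Lipschitz, we also have $|u^0-\tau u^0|\le C\sum|c_t|$. By \eqref{displace}, only finitely many summands have order below a given bound. Hence the series converges.

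Let $\mathcal B$ be the set of matrices $\sum_{j\ge0}M_jq^{\frac j2}$ indexed by $\Omega$ such that each $M_j$ has rational entries and satisfies $M_j(v,u)=0$ for $|u-v|>C_j$, with some constant $C_j$. Bounded subsets of $\Omega$ are finite, so $\mathcal B$ is a ring. Every element of $1+q^{\frac12}\mathcal B$ is invertible in $\mathcal B$, by the geometric series.

Let $S$ be the permutation matrix of $\tau$. Conjugation by a bi-Lipschitz bijection preserves the condition defining $\mathcal B$. So $S\mathcal BS^{-1}=\mathcal B$, and Lemma \ref{K-lemma}(1) gives
\[
U\in(1+q^{\frac12}\mathcal B)\,S.
\]
Let $h$ be a period of $\gamma$. By Proposition \ref{finite-order} we have $U^h=1$, and reduction modulo $q^{\frac12}$ gives $S^h=1$.

We now use the classical averaging argument for the rigidity of representations of a finite group. Put
\[
V:=\frac1h\sum_{j=0}^{h-1}U^jS^{-j}\in1+q^{\frac12}\mathcal B.
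\]
Then $UVS^{-1}=V$, so $U=VL$ with $L=SV^{-1}$. Consider the double series
\[
\sum_{u,v\in\Omega}V(u,v)L(v,u).
\]
Modulo a given power of $q$, a term can be nonzero only if $|u-v|$ and $|v-\tau u|$ are both bounded. By \eqref{displace}, there are finitely many such pairs. We may therefore sum in either order, and we obtain
\[
\Tr U=\Tr(VL)=\Tr(LV)=\Tr S.
\]
The last trace counts the fixed points of $\tau$ in $\Omega$, so it equals $1$.
\end{proof}

\begin{remark}
The map $\tau_\gamma$ is the tropicalization of the birational map that $\gamma$ induces on the cluster. So the conditions of Theorem \ref{main} depend only on this birational map, up to conjugation by mutations and relabelings. Every mutation sequence representing such a map gives an identity of its own.
\end{remark}

\section{Identities for pairs of Dynkin diagrams}

Let $X$ and $Y$ be Dynkin diagrams of type $A$, $D$, $E$, or $T$. Here $T_n$ is a path on $n$ vertices with a loop at one end, and the loop contributes $1$ to the adjacency matrix $2-C_{T_n}$. Let $h_X$ be the Coxeter number of $X$, with $h_{T_n}=2n+1$. We index coordinates by the $r$ pairs consisting of a vertex of $X$ and a vertex of $Y$, and we put
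\[
P:=(2-C_X)\otimes1,\qquad Q:=1\otimes(2-C_Y),\qquad G:=P-Q.
\]
The matrices $P$ and $Q$ are symmetric and nonnegative, and they commute. Their $i$-th rows have disjoint supports, with one exception: $X$ and $Y$ are both tadpoles and $i$ is the pair of looped vertices. We call this index $c$.

The $T$-system of the pair $(X,Y)$ is the recurrence
\begin{equation}\label{T-system}
x_i(t-1)\,x_i(t+1)=\prod_jx_j(t)^{P_{ij}}+\prod_jx_j(t)^{Q_{ij}}.
\end{equation}
For $X$ and $Y$ of type $ADE$, every positive solution satisfies
\begin{equation}\label{periodicity}
x_i(t+H)=x_i(t),\qquad H:=2(h_X+h_Y).
\end{equation}
This is Keller's theorem \cite{Keller}; see \cite{IIKNS} for its formulation for $T$-systems. It also holds for tadpoles, because a solution for $T_n$ extends to a solution for $A_{2n}$ that is invariant under the reflection of the diagram.

The passage from such recurrences to mutation loops is standard \cite{KT,Mizuno}. We give the details in order to include the exceptional index $c$.

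\begin{lemma}\label{loop}
There is a mutation loop $\gamma_{X,Y}$ of period $H$ that performs one step of \eqref{T-system}.
\end{lemma}
\begin{proof}
We encode a skew-symmetric matrix $B$ by $\omega=\sum_{i<j}b_{ij}\,e_i\wedge e_j$. The terms containing $e_k$ add up to $(p-p')\wedge e_k$. Matrix mutation at $k$ amounts to the substitution $e_k=p-e_k'$.

Suppose first that $X$ and $Y$ are not both tadpoles. Take $2r$ basis vectors $\xi_i,\eta_i$, with cluster variables $x_i(0),x_i(1)$, and let
\begin{equation}\label{omega}
\omega=\sum_i(G\eta)_i\wedge\xi_i.
\end{equation}
We mutate once at each $\xi_i$. These mutations are the substitutions
\begin{equation}\label{substitution}
\xi_i=(P\eta)_i-\zeta_i,
\end{equation}
and none of them changes the coefficient of another $\xi_j$. The new cluster variables are the $x_i(2)$ of \eqref{T-system}. Since $GP$ and $G$ are symmetric,
\[
\omega=\sum_i(G\eta)_i\wedge(P\eta)_i-\sum_i(G\eta)_i\wedge\zeta_i=\sum_i(G\zeta)_i\wedge\eta_i.
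\]
Relabeling $(\eta,\zeta)$ as $(\xi,\eta)$ therefore closes the loop. It has period $H$ by \eqref{periodicity}.

Now suppose that both diagrams are tadpoles. We replace the two basis vectors $\xi_c,\eta_c$ by three basis vectors $s_0,s_1,s_2$, with cluster variables $y_0,y_1,y_2$. We define $\omega$ by \eqref{omega}, using the abbreviations
\[
\xi_c=s_0+s_1,\qquad \eta_c=s_1+s_2.
\]
We mutate at each $\xi_i$ with $i\ne c$, and at $s_0$. For the last mutation we have $p=(P\eta)_c-\eta_c$ and $p'=(Q\eta)_c-\eta_c$. Its substitution $s_0=p-s_3$ is again \eqref{substitution}, with $\zeta_c=s_2+s_3$. So the computation above shows that we obtain a loop after also relabeling $s_t$ as $s_{t-1}$.

Iterating this loop gives cluster variables $y_t$ and $x_i(t)$ for $i\neq c$. Put $x_c(t)=y_ty_{t+1}$. Then \eqref{T-system} holds for $i\ne c$. For $i=c$ it is the exchange relation for $y_{t-1}y_{t+2}$, multiplied by $y_ty_{t+1}$. Thus \eqref{periodicity} gives $x_i(t+H)=x_i(t)$, and in particular
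\begin{equation}\label{yy}
y_Hy_{H+1}=y_0y_1,\qquad y_{H+1}y_{H+2}=y_1y_2.
\end{equation}

By the Laurent phenomenon \cite{FZ}, cluster variables are Laurent polynomials over $\Z$ in every cluster, and they are positive at positive points. So \eqref{yy} forces $y_H,y_{H+1},y_{H+2}$ to be Laurent monomials with coefficient $1$ in the initial cluster. None of them has a negative exponent, since it would then fail to be a Laurent polynomial over $\Z$ in the corresponding adjacent cluster. Hence $y_{H+1}$ divides both $y_0y_1$ and $y_1y_2$. A cluster variable is not constant, so $y_{H+1}=y_1$. Then \eqref{yy} gives $y_H=y_0$ and $y_{H+2}=y_2$.
\end{proof}

\begin{lemma}\label{contraction}
Suppose $u,v\in\R^r$ satisfy $2u=\max(Pv,Qv)$ and $2v=\max(Pu,Qu)$, with the maximum taken in each coordinate. Then $u=v=0$.
\end{lemma}
\begin{proof}
Let $\rho$ be the tensor product of the Perron--Frobenius eigenvectors of $X$ and $Y$. It is a positive eigenvector of $P$ and $Q$, with eigenvalues $2\cos\frac\pi{h_X}$ and $2\cos\frac\pi{h_Y}$. Let $\mu<2$ be the larger of these, and put $\|u\|=\max_i|u_i|/\rho_i$. Then $2\|u\|\le\mu\|v\|$ and $2\|v\|\le\mu\|u\|$, which forces $u=v=0$.
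\end{proof}

We can now evaluate the sum \eqref{index}.

\begin{theorem}\label{dynkin}
Let $X$ and $Y$ be of type $A$, $D$, $E$, or $T$, and let $A=C_X\otimes C_Y^{-1}$. Then the following series converges, and
\[
\sum_{\substack{m\in\Z^r\\ Am\in\Z^r}}\ \prod_{i=1}^rW\bigl(m_i,(Am)_i\bigr)=1.
\]
\end{theorem}
\begin{proof}
Let $\gamma=\gamma_{X,Y}$ and $D=2\det C_Y$. A sequence $u^0,\dotsc,u^\ell$ as in \eqref{loop-index} assigns a number to each basis vector in the proof of Lemma \ref{loop}. The condition $\sigma u^\ell=u^0$ says that $\xi_i$, $\eta_i$, and $\zeta_i$ receive a common value $u_i$. For two tadpoles, it also says that each of $s_0,\dotsc,s_3$ receives $u_c/2$.

In the same way, a fixed point of $\tau_\gamma$ is given by a vector $u\in\R^r$ with $2u=\max(Pu,Qu)$. By Lemma \ref{contraction}, $u=0$. Theorem \ref{main} now gives $\I_{\gamma,D}=1$.

It remains to identify the two series. By \eqref{kernel}, the summand of \eqref{loop-index} belonging to $u$ is
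\[
\prod_iW\bigl(2u_i-(Pu)_i,\ 2u_i-(Qu)_i\bigr),
\]
and it is present only if all the arguments are integers. This includes the factor with $i=c$, whose first argument is $u_c-((Pu)_c-u_c)$. Put $m=(2-Q)u$, so that $Am=(2-P)u$. By \eqref{symmetry}, the summand is then the one in \eqref{index}.

Conversely, suppose $m$ and $Am$ are integral, and let $u=(1\otimes C_Y^{-1})m$. The corresponding point $u^0$ lies in $D^{-1}\Z^n$. The vector $B^Tu^0$ is the contraction of $\omega$ with $u^0$, namely $\sum_i(Gu)_i(\xi_i-\eta_i)$. It is integral because $Gu=m-Am$. So $u^0\in\Omega(B)$, and every term of \eqref{index} occurs exactly once.
\end{proof}

The pair $(A_1,T_r)$ gives the identity predicted in \cite{GKS}, of which \eqref{GYid} is the first case. The pair $(X,T_1)$ gives $A=C_X$.

\begin{corollary}
For $r\in\N$, with $u_0=0$ and $u_{r+1}=u_r$,
\[
\sum_{u_1,\dotsc,u_r\in\Z}\ \prod_{i=1}^rW(2u_i-u_{i-1}-u_{i+1},\,2u_i)=1.
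\]
Moreover, for every Cartan matrix $C$ of type $A$, $D$, $E$, or $T$ and rank $r$,
\[
\sum_{m\in\Z^r}\ \prod_{i=1}^rW\bigl(m_i,(Cm)_i\bigr)=1.
\]
\end{corollary}

\section{Monodromy identities}

In this section $X$ and $Y$ are of type $ADE$. We color the $r$ indices by $\kappa(i)\in\Z/2\Z$ so that $P_{ij}=Q_{ij}=0$ whenever $\kappa(i)=\kappa(j)$. For $d\in\N$, let $\mathcal U_d$ be the set of arrays of integers $u_i(t)$, indexed by the pairs $(i,t)$ with $t\in\Z/2d\Z$ and $t\equiv\kappa(i)\pmod 2$.

\begin{theorem}\label{monodromy}
Suppose $\gcd(d,h_X+h_Y)=1$. Then
\[
\sum_{u\in\mathcal U_d}\ \prod_{\substack{i,\ t\in\Z/2d\Z\\ t\not\equiv\kappa(i)}}
W\bigl(\widehat u_i(t)-(Pu(t))_i,\ \widehat u_i(t)-(Qu(t))_i\bigr)=1,
\]
where $\widehat u_i(t)=u_i(t-1)+u_i(t+1)$.
\end{theorem}
\begin{proof}
The form \eqref{omega} pairs $\xi_i$ only with vectors $\eta_j$ of the opposite color. So its matrix is a direct sum of two blocks. One of them is indexed by the $\xi_i$ with $\kappa(i)=0$ and the $\eta_i$ with $\kappa(i)=1$. The loop $\gamma_{X,Y}^2$ restricts to a loop $Z$ on this block, and $Z$ has period $h_X+h_Y$ by \eqref{periodicity}. The series in the theorem is $\I_{Z^d,1}$.

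Since $d$ is prime to $h_X+h_Y$, the map $\tau_Z$ is a power of $\tau_Z^d$. A fixed point of $\tau_Z^d$ is therefore fixed by $\tau_Z$. Extended by zero to the other block, it gives a pair $u,v$ as in Lemma \ref{contraction}, so it is zero. The identity follows from Theorem \ref{main}.
\end{proof}

\begin{remark}
The loop $Z$ is the Zamolodchikov transformation of the square product of $X$ and $Y$. Cecotti, Neitzke, and Vafa \cite{CNV} identified the BPS monodromy of the $(X,Y)$ theory with $Z^{h_Y}$, up to orientation. Taking $d=Mh_Y$ gives statement (III) of the introduction. By the remark after Theorem \ref{main}, the index is also $1$ for any other mutation sequence representing this power of the monodromy. In particular, the choice of a finite BPS chamber does not matter.
\end{remark}

\section{Final comments and open questions}

A theory of rank zero has two topological twists. Its index is expected to equal $1$ both in the form \eqref{index} and after the summand is multiplied by a suitable $q^{b\cdot m}$ (see \cite{GKS,Yoshida}). We have treated only the first specialization. For $A=(2)$ the second one is $\sum_mq^mW(m,2m)=1$, and it follows from \eqref{GYid} because $q^mW(m,2m)=W(-m,-2m)$. In general the additional factor need not preserve the finite order of $U_\gamma$, so our argument does not apply to it.

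We also do not know whether there is a converse to Theorem \ref{dynkin}, namely whether every positive definite matrix with $\I_A=1$ arises from a periodic mutation loop.

\begin{thebibliography}{99}

\bibitem{BZ} A.~Berenstein and A.~Zelevinsky. \emph{Quantum cluster algebras}. Adv. Math. 195 (2005), 405--455.

\bibitem{CNV} S.~Cecotti, A.~Neitzke, and C.~Vafa. \emph{R-twisting and 4d/2d correspondences}. arXiv:1006.3435.

\bibitem{CKLP} G.~Cerulli Irelli, B.~Keller, D.~Labardini-Fragoso, and P.-G.~Plamondon. \emph{Linear independence of cluster monomials for skew-symmetric cluster algebras}. Compos. Math. 149 (2013), 1753--1764.

\bibitem{CKK} C.~Closset, A.~Keyes, and S.~Kim. \emph{Three-dimensional TQFTs from Argyres--Douglas theories via the 3d/3d correspondence}. arXiv:2607.20308.

\bibitem{DGG} T.~Dimofte, D.~Gaiotto, and S.~Gukov. \emph{3-manifolds and 3d indices}. Adv. Theor. Math. Phys. 17 (2013), 975--1076.

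\bibitem{FG} V.~V.~Fock and A.~B.~Goncharov. \emph{The quantum dilogarithm and representations of quantum cluster varieties}. Invent. Math. 175 (2009), 223--286.

\bibitem{FZ} S.~Fomin and A.~Zelevinsky. \emph{Cluster algebras I: Foundations}. J. Amer. Math. Soc. 15 (2002), 497--529.

\bibitem{GK} D.~Gaiotto and H.~Kim. \emph{3D TFTs from 4d $\mathcal N=2$ BPS particles}. arXiv:2409.20393.

\bibitem{GT} D.~Gaiotto and J.~Teschner. \emph{Schur quantization and complex Chern--Simons theory}. arXiv:2406.09171.

\bibitem{GKPS} D.~Gang, H.~Kim, B.~Park, and S.~Stubbs. \emph{Three dimensional topological field theories and Nahm sum formulas}. arXiv:2411.06081.

\bibitem{GKS} D.~Gang, H.~Kim, and S.~Stubbs. \emph{Three-dimensional topological field theories and nonunitary minimal models}. Phys. Rev. Lett. 132 (2024), 131601.

\bibitem{GKLSY} D.~Gang, S.~Kim, K.~Lee, M.~Shim, and M.~Yamazaki. \emph{Non-unitary TQFTs from 3D $\mathcal N=4$ rank 0 SCFTs}. arXiv:2103.09283.

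\bibitem{GY} D.~Gang and M.~Yamazaki. \emph{Three-dimensional gauge theories with supersymmetry enhancement}. Phys. Rev. D 98 (2018), 121701.

\bibitem{Garoufalidis} S.~Garoufalidis. \emph{The 3D index of an ideal triangulation and angle structures}. With an appendix by S.~Zwegers. Ramanujan J. 40 (2016), 573--604.

\bibitem{GJKK} B.~Go, Q.~Jia, H.~Kim, and S.~Kim. \emph{From BPS spectra of Argyres--Douglas theories to families of 3d TFTs}. arXiv:2502.15133.

\bibitem{IIKNS} R.~Inoue, O.~Iyama, A.~Kuniba, T.~Nakanishi, and J.~Suzuki. \emph{Periodicities of T-systems and Y-systems}. Nagoya Math. J. 197 (2010), 59--174.

\bibitem{KN} R.~M.~Kashaev and T.~Nakanishi. \emph{Classical and quantum dilogarithm identities}. SIGMA 7 (2011), Paper 102.

\bibitem{KT} A.~Kato and Y.~Terashima. \emph{Quiver mutation loops and partition $q$-series}. Comm. Math. Phys. 336 (2015), 811--830.

\bibitem{Keller} B.~Keller. \emph{The periodicity conjecture for pairs of Dynkin diagrams}. Ann. of Math. (2) 177 (2013), 111--170.

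\bibitem{Mizuno} Y.~Mizuno. \emph{Difference equations arising from cluster algebras}. J. Algebraic Combin. 54 (2021), 295--351.

\bibitem{Nahm} W.~Nahm. \emph{Conformal field theory and torsion elements of the Bloch group}. In Frontiers in number theory, physics, and geometry II, 67--132. Springer, Berlin, 2007.

\bibitem{Nakanishi} T.~Nakanishi. \emph{Synchronicity phenomenon in cluster patterns}. J. Lond. Math. Soc. (2) 103 (2021), 1120--1152.

\bibitem{OS} T.~Okazaki and D.~J.~Smith. \emph{Symplectic Chern--Simons theories dual to Abelian rank-$0$ theories}. arXiv:2609.08648.

\bibitem{TY} Y.~Terashima and M.~Yamazaki. \emph{3d $\mathcal N=2$ theories from cluster algebras}. Prog. Theor. Exp. Phys. (2014), 023B01.

\bibitem{Yoshida} Y.~Yoshida. \emph{3d $\mathcal N=4$ rank-zero mirror symmetry, TQFT interfaces, and Zagier duality of Nahm sums}. arXiv:2608.08780.

\bibitem{Zagier} D.~Zagier. \emph{The dilogarithm function}. In Frontiers in number theory, physics, and geometry II, 3--65. Springer, Berlin, 2007.

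\end{thebibliography}
\end{document}
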